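\documentclass[]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\providecommand{\keywords}[1]{{\it Keywords: } #1}
\providecommand{\ams}[1]{{\it AMS Classification: } #1}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\renewcommand{\bar}[1]{\overline{#1}}

\begin{document}

\title{A short proof of the lower bound for the sum of the\\
algebraic connectivities of a graph and its complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu(G)$ be the second smallest Laplacian eigenvalue of a graph $G$ of order $n$, and let $\bar G$ be the complement of $G$. Einollahzadeh and Karkhaneei proved the Laplacian spread conjecture, $\mu(G)+\mu(\bar G)\geq 1$, and determined the cases of equality. We give a short proof of their full theorem. It applies one elementary estimate twice, first to the Laplacian $L$ and then to $nL-L^2$. The method also yields their bound $\max\{\mu(G),\mu(\bar G)\}\geq 1-O(n^{-1/3})$.
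\end{abstract}

\ams{05C50}

\keywords{Algebraic connectivity, Laplacian spread, Nordhaus--Gaddum type inequalities, Fiedler vector}

\section{Introduction}

Consider a simple graph $G$ on $n\geq 2$ vertices, and write
\[
0=\mu_1(G)\leq\mu_2(G)\leq\cdots\leq\mu_n(G)
\]
for the eigenvalues of its Laplacian $L=L(G)$. The number $\mu(G):=\mu_2(G)$ is the algebraic connectivity of $G$, and $\mu_n(G)-\mu_2(G)$ is its Laplacian spread. The conjecture that the spread never exceeds $n-1$ was posed in \cite{ZSH,YL}. Einollahzadeh and Karkhaneei \cite{EK} proved it in the following equivalent form.

\paragraph{Theorem.} Every graph $G$ on $n\geq2$ vertices satisfies
\[
\mu(G)+\mu(\bar G)\geq 1.
\]
Equality holds exactly when one of $G$ and $\bar G$ is the join of a single vertex and a disconnected graph on $n-1$ vertices.

\medskip
Cases known earlier include trees \cite{FXWL}, graphs of diameter other than $3$ \cite{ZSH}, bipartite graphs \cite{AT} and triangle-free graphs \cite{CD}. The proof in \cite{EK} uses effective resistances and a case analysis, and ends with a numerical check for $n\leq 11$.

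Barrett, Evans, Hall and Kempton \cite{BEHK} proposed another route: bound $\mu(G)$ in terms of the set $F(G)$ of vertices of eccentricity at least $3$, and use the fact that $F(G)$ and $F(\bar G)$ are disjoint. Afshari \cite{Af}, and later Li and Ji \cite{LJ}, proved the inequality in this way. Both papers show that $nL(G)-L(G^2)$ is positive semidefinite, where $G^2$ joins the vertices at distance $1$ or $2$, and deduce that $n\mu(G)\geq n-|F(G)|$. The matrix inequality is the hard part. In \cite{LJ} it follows quickly from the entries of $L^2$ unless $G$ has a dominating edge, and that case takes an induction and several pages of estimates of quadratic forms.

We follow the route of \cite{BEHK}, but without the matrix inequality. The idea is this. If $\mu(G)<1$, then a Fiedler vector has its maximum and its minimum at two vertices of $F(G)$. The same vector is an eigenvector of $nL-L^2$, which is the Laplacian of a multigraph, and in that multigraph both vertices are adjacent to everything outside $F(G)$. Subtracting the eigenvalue equations at the two vertices gives
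\[
\mu(G)\big(n-\mu(G)\big)\geq n-|F(G)|.
\]
Dominating edges need no separate treatment, because none of them contains either vertex. Also, the factor $n-\mu(G)$ in place of $n$ gives the strict inequality needed to settle the cases of equality.

The ingredients are known, and each is credited and proved below. In particular, Bueno and P\'erez \cite{BP} use the matrix $nL-L^2=L(G)L(\bar G)$ in a minimal counterexample argument about $\max\{\mu(G),\mu(\bar G)\}$. The step that appears to be new is to apply the estimate at the two extreme vertices to this matrix.

The second result of \cite{EK} is that $\max\{\mu(G),\mu(\bar G)\}\geq 1-O(n^{-1/3})$, and we recover it with little extra work. The exact minimum, which is $1-n^{-1}+O(n^{-2})$, was found in \cite{BP} by a longer argument.

Section 2 contains the notation and two known lemmas. The two theorems are proved in Section 3.

\section{Preliminaries and notations}

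We take $V=\{1,\ldots,n\}$ as the vertex set, with $n\geq2$. If $H$ is a loopless multigraph on $V$ with $m_{ij}$ edges between $i$ and $j$, its Laplacian is given by
\[
(L(H)x)_i=\sum_{j}m_{ij}(x_i-x_j).
\]
Thus the Laplacians of multigraphs are the symmetric integer matrices with zero row sums and no positive entry off the diagonal. We write $N_H[i]$ for the set consisting of $i$ and its neighbors.

The letter $G$ always denotes a simple graph. Recall that $\mu(G)\geq 0$, with equality exactly when $G$ is disconnected. If $J$ is the all-ones matrix, then $L(G)+L(\bar G)=nI-J$, and so $\mu_n(G)=n-\mu(\bar G)$. A \emph{Fiedler vector} of $G$ is an eigenvector of $L(G)$ for $\mu(G)$ whose entries sum to zero. Such a vector exists whether or not $G$ is connected, and it is never constant.

Two vertices $i,j$ are \emph{far} in $G$ if $N_G[i]\cap N_G[j]=\emptyset$, that is, if they are distinct, nonadjacent and have no common neighbor. Let $F(G)$ be the set of vertices that are far in $G$ from some vertex.

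The first lemma is the usual argument behind coefficients of ergodicity (see \cite{Se}). For simple graphs, versions of it appear in \cite[Lemma 5]{EK}, \cite[Section 2]{CGW} and \cite[Lemma 2.1]{BP}.

\begin{lemma}\label{lem:extreme}
Let $H$ be a multigraph, and let $x$ be a nonconstant real vector with $L(H)x=\theta x$. If $x_a=\max_i x_i$ and $x_b=\min_i x_i$, then
\[
\theta\geq \big|N_H[a]\cap N_H[b]\big|.
\]
\end{lemma}

\begin{proof}
All terms of the sums $\theta x_a=\sum_j m_{aj}(x_a-x_j)$ and $-\theta x_b=\sum_j m_{bj}(x_j-x_b)$ are nonnegative. Hence
\begin{equation}\label{eq:extreme}
\theta(x_a-x_b)\geq\sum_{j\in N_H[a]}(x_a-x_j)+\sum_{j\in N_H[b]}(x_j-x_b).
\end{equation}
Each $j\in N_H[a]\cap N_H[b]$ contributes $x_a-x_b>0$ to the right side.
\end{proof}

The second lemma comes from the proof of \cite[Proposition 2.1]{BEHK}.

\begin{lemma}\label{lem:disjoint}
The sets $F(G)$ and $F(\bar G)$ are disjoint.
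\end{lemma}

\begin{proof}
Suppose that $i,j$ are far in $G$ and $i,k$ are far in $\bar G$. Then $ij\in E(\bar G)$ and $ik\in E(G)$, so $j\neq k$. If $jk\in E(G)$, then $k$ is a common neighbor of $i,j$ in $G$. Otherwise $j$ is a common neighbor of $i,k$ in $\bar G$. Both are impossible.
\end{proof}

\section{Main results}

From now on we write $L=L(G)$, $\bar L=L(\bar G)$, $\mu=\mu(G)$ and $\bar\mu=\mu(\bar G)$.

\subsection{Sum of the two algebraic connectivities}

\begin{theorem}\label{thm:sum}
Every graph $G$ on $n\geq2$ vertices satisfies
\[
\mu(G)+\mu(\bar G)\geq 1.
\]
Equality holds exactly when one of $G$ and $\bar G$ is the join of a single vertex and a disconnected graph on $n-1$ vertices.
\end{theorem}

We need one more lemma. The formula for the matrix entries in its proof can be found in \cite[Section 3]{BP}; see also \cite{vDH,LJ}.

\begin{lemma}\label{lem:product}
The matrix $nL-L^2$ is the Laplacian of a multigraph $H$ in which every vertex of $F(G)$ is adjacent to every vertex outside $F(G)$.
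\end{lemma}

\begin{proof}
Since $L+\bar L=nI-J$ and $LJ=J\bar L=0$, we have
\[
nL-L^2=L\bar L=n\bar L-\bar L^{\,2}.
\]
This matrix is symmetric and has zero row sums. Let $i\neq j$. If $ij\notin E(G)$, then $L_{ij}=0$, so the $(i,j)$ entry is $-\sum_{k\neq i,j}L_{ik}L_{kj}$, which is minus the number of common neighbors of $i,j$ in $G$. If $ij\notin E(\bar G)$, the last expression shows in the same way that the entry is minus the number of their common neighbors in $\bar G$. So the matrix is the Laplacian of a multigraph $H$, in which $i$ and $j$ are adjacent unless they are far in $G$ or in $\bar G$.

Now let $i\in F(G)$ and $j\notin F(G)$. They are not far in $G$, since $j\notin F(G)$. They are not far in $\bar G$, since $i\notin F(\bar G)$ by Lemma~\ref{lem:disjoint}.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:sum}.} There are two cases.

\paragraph{Step 1 (the case $\max\{\mu,\bar\mu\}<1$).}
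Let $x$ be a Fiedler vector of $G$, with its maximum at $a$ and its minimum at $b$. Lemma~\ref{lem:extreme}, applied to $G$, gives $|N_G[a]\cap N_G[b]|\leq\mu<1$. So $a$ and $b$ are far in $G$, and both lie in $F(G)$.

In the multigraph $H$ of Lemma~\ref{lem:product}, every vertex outside $F(G)$ is therefore adjacent to both $a$ and $b$. Since $L(H)x=\mu(n-\mu)x$, Lemma~\ref{lem:extreme}, applied to $H$, gives
\begin{equation}\label{eq:key}
\mu(n-\mu)\geq n-|F(G)|.
\end{equation}
By symmetry, $\bar\mu(n-\bar\mu)\geq n-|F(\bar G)|$. Adding the two inequalities and using Lemma~\ref{lem:disjoint}, we get
\[
n(\mu+\bar\mu)\geq n+\mu^2+\bar\mu^{\,2}.
\]
In particular $\mu$ and $\bar\mu$ are not both zero, and hence $\mu+\bar\mu>1$.

\paragraph{Step 2 (the case $\max\{\mu,\bar\mu\}\geq1$).}
Say $\bar\mu\geq1$. Then $\mu+\bar\mu\geq1$, with equality exactly when $\mu=0$ and $\bar\mu=1$, that is, when $G$ is disconnected and $\mu_n(G)=n-1$.

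We identify these graphs in the standard way, as in \cite[Lemma 3]{EK}. The spectrum of a disconnected graph $G$ is the union of the spectra of its components. An isolated vertex contributes only $0$. A component $C$ on $m$ vertices, where $2\leq m\leq n-1$, has largest eigenvalue $m-\mu(\bar C)\leq n-1$, with equality exactly when $m=n-1$ and $\bar C$ is disconnected. So the graphs in question are those consisting of an isolated vertex and a graph $C$ whose complement is disconnected (such a $C$ is always connected). Equivalently, $\bar G$ is the join of a single vertex and the disconnected graph $\bar C$. \qed

\subsection{Maximum of the two algebraic connectivities}

Inequality \eqref{eq:key} also shortens the proof of the second theorem of \cite{EK}. We keep the outline of that proof, including the identity \eqref{eq:identity} below, but we need no effective resistances.

\begin{theorem}\label{thm:max}
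Every graph $G$ on $n\geq 2$ vertices satisfies
\[
\max\{\mu(G),\mu(\bar G)\}\geq 1-(4/n)^{1/3}.
\]
\end{theorem}

\begin{proof}
We may assume that $\mu,\bar\mu<1$. Let $x$ and $y$ be unit Fiedler vectors of $G$ and $\bar G$, so that
\[
\mu=\sum_{ij\in E(G)}(x_i-x_j)^2,\qquad \bar\mu=\sum_{ij\in E(\bar G)}(y_i-y_j)^2.
\]
Choose $a,b$ as in Step 1 and put $r=x_a-x_b$. After exchanging $G$ and $\bar G$ if necessary, we have $|y_i-y_j|\leq r$ for all $i,j$. Expanding the product and using $\sum_i x_i=\sum_i y_i=0$ gives
\begin{equation}\label{eq:identity}
\sum_{i<j}(x_i-x_j)^2(y_i-y_j)^2=1+n\sum_i x_i^2y_i^2+2\Big(\sum_i x_iy_i\Big)^2.
\end{equation}
Splitting the left side over $E(G)$ and $E(\bar G)$ shows that it is at most $r^2(\mu+\bar\mu)$. Hence $r^2\geq\frac12$.

Let $i,j$ be far in $\bar G$. Then $ij\in E(G)$, and $a,b\notin\{i,j\}$ by Lemma~\ref{lem:disjoint}. So each of $a,b$ is adjacent in $G$ to $i$ or to $j$. As $a$ and $b$ are far in $G$, we can choose the names so that $ai,bj\in E(G)$. Then \eqref{eq:extreme}, applied to $G$, gives $\mu r\geq(x_a-x_i)+(x_j-x_b)$, that is,
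\[
x_i-x_j\geq(1-\mu)r.
\]
There are at least $|F(\bar G)|/2$ such edges $ij$, and $|F(\bar G)|\geq n(1-\bar\mu)$ by \eqref{eq:key} for $\bar G$. Therefore
\[
1>\mu\geq\frac{n(1-\bar\mu)}{2}\,(1-\mu)^2r^2\geq\frac n4\big(1-\max\{\mu,\bar\mu\}\big)^3.\qedhere
\]
\end{proof}

\paragraph{Remark.} The example at the end of \cite{EK} shows that \eqref{eq:key} is sharp for every $n\geq4$. Let $G$ consist of a complete graph on $\{3,\ldots,n\}$ and the two pendant edges $\{1,3\}$ and $\{2,4\}$, so that $F(G)=\{1,2\}$. Writing $e_i$ for the standard basis vectors, $L$ acts on the span of $e_1-e_2$ and $e_3-e_4$ by the matrix
\[
\begin{pmatrix}1&-1\\-1&n-1\end{pmatrix}.
\]
Its smaller eigenvalue $\tau$ lies in $(0,1)$ and satisfies $\tau(n-\tau)=n-2$. Hence $\mu\leq\tau<1$ and $\mu(n-\mu)\leq n-2$. The proof of \eqref{eq:key} used only $\mu<1$, so \eqref{eq:key} holds here with equality.

\end{document}
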